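\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ul}{\underline}

\title{A short proof of \"Unver's theorem on $p$-adic multi-zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of \"Unver's theorem that every $p$-adic multi-zeta value is a rational linear combination of regularized iterated sums of the same weight. The idea is to work with the partial sums of the Taylor coefficients of Frobenius. The regularization then enters only as a linear functional, and a single induction on the weight suffices. The main results are Theorems \ref{main} and \ref{inclusion}.
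\end{abstract}

\maketitle

\section{Introduction}

The real multi-zeta values
$$
\sum_{0<n_1<\cdots<n_k}\frac{1}{n_1^{s_1}\cdots n_k^{s_k}}\qquad (s_i\geq 1,\ s_k\geq 2)
$$
are periods of the unipotent fundamental group of $\mathbb{P}^1\setminus\{0,1,\infty\}$. The action of Frobenius on this group gives Deligne's $p$-adic multi-zeta values \cite[\S 5.28]{DG}, \cite{U1}. Their definition provides no series for them, and the series above diverges $p$-adically. In \cite{U3}, \"Unver truncates it at $n_k<n$, prescribes the $n_i$ modulo $p$, and attaches to the resulting function of $n$ a regularized value at $n=0$. His theorem states that the algebra $\cZ$ of $p$-adic multi-zeta values lies in the $\Q$-span $\cP$ of these regularized values \cite[Theorem 3.0.27]{U3}. It comes from a finer statement which keeps track of weights \cite[Theorem 3.0.16]{U3}. We give a short proof of both.

The original proof is an induction on the depth with three simultaneous hypotheses and ten auxiliary statements. It relies on computations in depths one and two from \cite{U1}, and on a study of how regularization interacts with integration. In the cyclotomic sequel \cite{U4}, which is the work closest to ours, \"Unver uses induction on the weight, again with three hypotheses. The conclusion there is ungraded, and the target algebra is given a second family of generators (see Remark \ref{gamma}). Jarossay obtains formulas for $p$-adic multi-zeta values through regularized iterated integrals \cite{J1} and through harmonic actions \cite{J2}. Furusho and Jarossay \cite{FJ} reduce the computation to one inductive equation by means of the involution $z\mapsto z/(z-1)$. Their formula is a limit of convolutions of binomial harmonic sums, rather than an expression in the generators of $\cP$.

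Our argument runs as follows. Let $g$ be the generating series of the $p$-adic multi-zeta values, let $E=g^{-1}e_1g$, let $\fg(z)$ be the solution of the differential equation of Frobenius, and let $h=\fg(\infty)$. In \cite{U3}, \cite{U4} and \cite{FJ} the value at infinity is found from a limit of Taylor coefficients. We use the limit of their \emph{partial sums}. By the differential equation, these partial sums are linear combinations of exactly the truncated series that define $\cP$. So we never have to integrate a regularized series, or to convert one kind of regularized value into another. Since $E=h^{-1}(e_0+e_1)h-e_0$, the property of having coefficients in $\cP$ passes along the chain
$$
g_{<w}\ \Longrightarrow\ E_{\leq w}\ \Longrightarrow\ h_{\leq w}\ \Longrightarrow\ E_{w+1}\ \Longrightarrow\ g_w,
$$
where the subscripts are degrees. The only initial case is $g_0=1$.

In \S 2 we construct the regularization, which is needed to state the theorem. The results of that section are \"Unver's \cite{U2}, \cite{U3}. We prove them in full, condensing his arguments by summation by parts and by finite differences. The theorem is proved in \S 3. From \cite[\S 3.2]{U4} we borrow the use of the weight for the induction, and the idea of letting $n\to0$ in the recursion for the Taylor coefficients of $\fg$, both to see that they are power series functions and to obtain relations. The only facts about Frobenius that we quote are (A) and (B) at the start of \S 3.

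\section{Iterated sums}

Let $p$ be any prime and $\N=\{1,2,\dots\}$. For a function $f:\N\to\Q_p$ put
$$
(\Sigma f)(n):=\sum_{0<a<n}f(a).
$$
Let $\iota(n):=n$, and let $\chi_m$ be the characteristic function of the class of $m$ modulo $p$. For $\ul s=(s_1,\dots,s_k)$ with $s_i\geq1$ and $\ul m=(m_1,\dots,m_k)$ with $0\leq m_i<p$, put
$$
\sigma(\ul s;\ul m)(n):=\sum_{0<n_1<\cdots<n_k<n}\frac{\chi_{m_1}(n_1)\cdots\chi_{m_k}(n_k)}{n_1^{s_1}\cdots n_k^{s_k}},
\qquad \sigma_p(\ul s):=\sigma(\ul s;0,\dots,0).
$$
The \emph{depth} is $k$ and the \emph{weight} is $\sum s_i$. For $k=0$ both functions equal $1$. For $k\geq1$, with a prime denoting removal of the last entry, put
\begin{equation}\label{defgamma}
\gamma(\ul s;\ul m):=\chi_{m_k}\,\iota^{-s_k}\,\sigma(\ul s';\ul m'),\qquad\text{so that}\qquad \Sigma\gamma(\ul s;\ul m)=\sigma(\ul s;\ul m).
\end{equation}

Let $\cO\subset\Q_p[[x]]$ be the ring of series with radius of convergence greater than $1$. It is stable under $x\mapsto x\pm1$, and by Strassman's theorem a nonzero element has finitely many zeros in $\Z_p$. A \emph{power series function} is a function $f:\Z_p\to\Q_p$ such that $f(px+i)\in\cO$ for every integer $i$. These functions form an algebra $\cF$ containing $\iota$ and the $\chi_m$. They are continuous, so we may identify them with their restrictions to $\N$. Since $(px+i)^{-1}\in\cO$ for $p\nmid i$, separating the principal part at $0$ gives, for $f\in\cF$ and $s\geq0$,
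\begin{equation}\label{polar}
\iota^{-s}f=f_1+\sum_{j=1}^{s}c_j\,\chi_0\,\iota^{-j}\qquad\text{with } f_1\in\cF,\ c_j\in\Q_p .
\end{equation}
When $s=1$ we have $c_1=f(0)$.

\begin{lemma}\label{sum}
If $f\in\cF$, then $\Sigma f\in\cF$ and $(\Sigma f)(0)=-f(0)$.
\end{lemma}

\begin{proof}
Write $f(px+1)+\cdots+f(px+p)=\sum_j a_jx^j$. For integers $x\geq0$,
$$
(\Sigma f)(px+1)=\sum_{j\geq0}a_j\,\frac{B_{j+1}(x)-B_{j+1}(0)}{j+1},
$$
where the $B_j(x)$ are the Bernoulli polynomials. The fraction has degree $j+1$, and by the von Staudt--Clausen theorem its coefficients have absolute value at most $p(j+1)$. As the $a_j$ decay geometrically, the sum lies in $\cO$. Adding $f(px+1)+\cdots+f(px+i-1)$ gives $(\Sigma f)(px+i)$ for $1<i\leq p$, so $\Sigma f\in\cF$. By continuity, $(\Sigma f)(n+1)=(\Sigma f)(n)+f(n)$ also holds at $n=0$, where the left side is zero.
\end{proof}

Let $\cF_\sigma$ be the $\cF$-module of functions on $\N$ spanned by the $\sigma_p(\ul t)$.

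\begin{proposition}\label{span}
Every $\sigma(\ul s;\ul m)$ belongs to $\cF_\sigma$.
\end{proposition}

\begin{proof}
By (\ref{defgamma}) it is enough to show that $\Sigma(\iota^{-s}f\sigma_p(\ul t))\in\cF_\sigma$ for all $f\in\cF$, $s\geq 0$ and $\ul t$. We use induction on the depth $k$ of $\ul t$. Since $\Sigma(\chi_0\iota^{-j}\sigma_p(\ul t))=\sigma_p(\ul t,j)$, we may assume by (\ref{polar}) that $s=0$. The case $k=0$ is Lemma \ref{sum}. For $k>0$, summation by parts gives
$$
\Sigma\big(f\sigma_p(\ul t)\big)=(\Sigma f)\,\sigma_p(\ul t)-\Sigma\big(\iota^{-t_k}\chi_0\,(f+\Sigma f)\,\sigma_p(\ul t')\big),
$$
and the induction hypothesis applies to the last term.
\end{proof}

\begin{proposition}\label{free}
The $\sigma_p(\ul t)$ are linearly independent over $\cF$.
\end{proposition}

\begin{proof}
The function $y_{\ul t}(x):=\sigma_p(\ul t)(px-i)$ is the same for all $0\leq i<p$. So it suffices to rule out a nontrivial relation $\sum f_{\ul t}\,y_{\ul t}=0$, valid for all large integers $x$, with coefficients in the fraction field of $\cO$. Well-order the tuples by depth and then lexicographically. Choose a relation whose largest tuple $\ul u$ is as small as possible, and scale it so that $f_{\ul u}=1$. Clearly $\ul u$ is not empty.

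Subtract the relation at $x$ from the relation at $x+1$, using $y_{(\ul t,s)}(x+1)=y_{(\ul t,s)}(x)+(px)^{-s}y_{\ul t}(x)$. In the new relation the coefficient of $y_{\ul t}$ is
$$
f_{\ul t}(x+1)-f_{\ul t}(x)+\sum_{s\geq1}(px)^{-s}f_{(\ul t,s)}(x+1).
$$
This vanishes for $\ul t\geq\ul u$, hence for all $\ul t$ by minimality. Taking $\ul t=(\ul u',s)$ shows that $f_{(\ul u',s)}$ is periodic, so it is a constant $c_s$ by Strassman's theorem. Taking $\ul t=\ul u'$ then gives
$$
f_{\ul u'}(x)-f_{\ul u'}(x+1)=\sum_{s\geq1}c_s\,(px)^{-s}.
$$
One of the $c_s$ is $1$, so the right side has exactly one pole, at $0$. Hence the finite set of poles of $f_{\ul u'}$ in $\Z$ is not empty. If $a$ and $b$ are its least and greatest elements, the left side has poles at both $a-1$ and $b$, a contradiction.
\end{proof}

\begin{definition}
Let $\mathfrak r:\cF_\sigma[1/\iota]\to\cF[1/\iota]$ take the coefficient of $\sigma_p(\emptyset)=1$, and let $\mathfrak s:\cF[1/\iota]\to\cF$ send the function (\ref{polar}) to $f_1$. The \emph{regularized value} of $f\in\cF_\sigma$ is $\rho(f):=\mathfrak r(f)(0)$. Put
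$$
\ul\sigma(\ul s;\ul m):=\rho(\sigma(\ul s;\ul m)),\qquad \tilde\gamma(\ul s;\ul m):=\mathfrak s\mathfrak r(\gamma(\ul s;\ul m)).
$$
We write $\cP_w$, $\cS_w$ and $\tilde\cS_w$ for the $\Q$-spans of the $\ul\sigma(\ul s;\ul m)$, the $\gamma(\ul s;\ul m)$ and the $\tilde\gamma(\ul s;\ul m)$ of weight $w$, and we put $\cP:=\sum_w\cP_w$. In particular $\cP_0=\Q$ and $\cS_0=0$.
\end{definition}

In \cite{U3} the exponents in $\sigma(\ul s;\ul m)$ and $\gamma(\ul s;\ul m)$ may also be zero. That can only enlarge these spaces, so the theorems below hold with either convention.

Split a product of two sums $\sigma$ according to the relative order of the summation variables. The result is a sum of $\sigma$'s whose weight is the sum of the two weights, and the same holds for the $\sigma_p$. Thus $\cF_\sigma$ is an algebra in which the $\sigma_p(\ul t)$ with $\ul t\neq\emptyset$ span an ideal. It follows that $\rho$ is a homomorphism of $\Q_p$-algebras, and that
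\begin{equation}\label{product}
\cP_a\cP_b\subseteq\cP_{a+b}.
\end{equation}

Finally, put $\cM_w:=\sum_{a+b=w}\cP_a\cdot\cS_b$. By (\ref{defgamma}) and (\ref{product}) we have $\iota^{-1}\in\cM_1$ and
\begin{equation}\label{rules}
\chi_m\cM_w\subseteq\cM_w,\qquad \cP_a\cM_w\subseteq\cM_{a+w},\qquad \iota^{-1}\cM_w+\iota^{-1}\Sigma\cM_w\subseteq\cM_{w+1}.
\end{equation}
Since $\rho(\Sigma\gamma(\ul s;\ul m))=\ul\sigma(\ul s;\ul m)$ and $\rho$ is $\Q_p$-linear, we also have
\begin{equation}\label{key}
\rho(\Sigma\cM_w)\subseteq\cP_w .
\end{equation}

\section{$p$-adic multi-zeta values}

For a series $A$ in noncommuting variables $e_0,e_1$, let $A[u]$ be the coefficient of the word $u$, and let $A_j$ be the part of degree $j$. We write $A\in V$ to mean that all coefficients of $A$ lie in $V$. Operators on functions act coefficientwise.

Let $g\in\Q_p\langle\langle e_0,e_1\rangle\rangle$ be the image under Frobenius of the canonical de Rham path between the standard tangential basepoints at $0$ and $1$, normalized as in \cite{U1}. Put $E:=g^{-1}e_1g$. We use two standard facts.

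\begin{itemize}
\item[(A)] The series $g$ is group-like and $g[e_1]=0$ \cite[p.~140]{U1}. We need only the consequences $g_0=1$ and $g[e_1^w]=0$ for $w\geq1$.
\item[(B)] There is a series $\fg(z)$, whose coefficients are rigid analytic functions over $\Q_p$ on the affinoid $\mathbb P^1\setminus\{|z-1|<1\}$, such that $\fg(0)=1$ and
$$
d\fg=p\,(e_0\fg-\fg e_0)\,\frac{dz}{z}+e_1\fg\,\frac{d(z^p)}{z^p-1}-p\,\fg E\,\frac{dz}{z-1}.
$$
See \cite[(1), p.~133]{U1} or \cite[\S 2.2.4]{U2}.
\end{itemize}

Write $\fg(z)=1+\sum_{n\geq1}G(n)z^n$. Each coefficient of $\fg$ is bounded on the affinoid, which contains the disc $|z|<1$. By Cauchy's inequality, each $G[u]$ is therefore a bounded function on $\N$. Comparing the coefficients of $z^{n-1}dz$ in (B) gives
\begin{equation}\label{rec}
\frac{\iota\,G}{p}=e_0G-Ge_0+(1+\Sigma G)E-e_1\Big(\chi_0+\sum_{m=0}^{p-1}\chi_m\,\Sigma(\chi_mG)\Big).
\end{equation}
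As $E_0=0$, the degree $j$ part of the right side involves only the $G_i$ with $i<j$. In particular $G_0=0$.

\begin{lemma}\label{limit}
We have $G\in\cF$, and the series $h:=1+\rho(\Sigma G)$ satisfies
\begin{equation}\label{Eh}
E=h^{-1}(e_0+e_1)h-e_0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $G_i\in\cF$ for $i<j$. Then $\iota G_j\in\cF$ by (\ref{rec}) and Lemma \ref{sum}. Its value at $0$ is $\lim_N p^NG_j(p^N)$, which is zero because $G_j$ is bounded. So $G_j\in\cF$ by (\ref{polar}).

We may now evaluate (\ref{rec}) at $0$. On $\cF$ the functional $\rho$ is evaluation at $0$, so Lemma \ref{sum} gives $h=1+(\Sigma G)(0)=1-G(0)$. By the same lemma, the last bracket in (\ref{rec}) also takes the value $1-G(0)=h$. Hence $0=-e_0h+he_0+hE-e_1h$. Since $h_0=1$, this is (\ref{Eh}).
\end{proof}

By \cite[Proposition 2]{U1} we have $h=\fg(\infty)$, so (\ref{Eh}) is the residue relation \cite[(2), p.~135]{U1}. We will not need this interpretation.

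\begin{theorem}\label{main}
For every word $u$ of length $w$, we have
$$
g[u]\in\cP_w\qquad\text{and}\qquad G[u]\in\sum_{a+b=w}\cP_a\cdot\tilde\cS_b .
$$
\end{theorem}

\begin{proof}
The case $w=0$ is clear. Let $w\geq1$ and assume that $g_j\in\cP_j$ for all $j<w$. From $g^{-1}g=1$ and (\ref{product}) we get $(g^{-1})_j\in\cP_j$ for $j<w$, and $(g^{-1})_w+g_w\in\cP_w$. With $c:=e_1g_w-g_we_1$, it follows that
\begin{equation}\label{Eg}
E_j\in\cP_{j-1}\quad(1\leq j\leq w),\qquad E_{w+1}-c\in\cP_w .
\end{equation}

By (\ref{rec}) we have $G_1=p\,\iota^{-1}(1-\chi_0)e_1$ and, for $j\geq2$,
$$
G_j=\frac p\iota\Big(e_0G_{j-1}-G_{j-1}e_0+E_j+\sum_{0<i<j}(\Sigma G_i)E_{j-i}-e_1\sum_{m=0}^{p-1}\chi_m\,\Sigma(\chi_mG_{j-1})\Big).
$$
So (\ref{rules}) and (\ref{Eg}) give $G_j\in\cM_j$ successively for $j=1,\dots,w$. For these $j$, (\ref{key}) gives $h_j=\rho(\Sigma G_j)\in\cP_j$, and hence also $(h^{-1})_j\in\cP_j$. Now (\ref{Eh}) shows that $E_{w+1}\in\cP_w$. By (\ref{Eg}), $c\in\cP_w$.

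It remains to recover $g_w$ from $c$. We know that $g[e_1^w]=0$. Any other word of length $w$ has the form $u=e_1^ke_0v$. Put $u_i:=e_1^ie_0ve_1^{k-i}$, so that $u_k=u$. Then $c[u_0e_1]=-g[u_0]$, and $c[u_ie_1]=g[u_{i-1}]-g[u_i]$ for $1\leq i\leq k$. Therefore
$$
g[u]=-\sum_{i=0}^{k}c[u_ie_1]\in\cP_w,
$$
which completes the induction.

Along the way we showed that $G_w\in\cM_w$. The $\Q_p$-linear map $\mathfrak s\mathfrak r$ sends $\cS_b$ to $\tilde\cS_b$, and it fixes $G_w$ because $G_w\in\cF$. This gives the second assertion.
\end{proof}

By \cite[Definition 3]{U1}, the $p$-adic multi-zeta values are the numbers
$$
\zeta_p(s_k,\dots,s_1)=p^{-(s_1+\cdots+s_k)}\,g[e_0^{s_k-1}e_1\cdots e_0^{s_1-1}e_1].
$$
Let $\cZ$ be their $\Q$-span.

\begin{theorem}\label{inclusion}
Every $p$-adic multi-zeta value of weight $w$ lies in $\cP_w$. In particular $\cZ\subseteq\cP$.
\end{theorem}

\begin{proof}
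Apply Theorem \ref{main} to $u=e_0^{s_k-1}e_1\cdots e_0^{s_1-1}e_1$.
\end{proof}

\begin{remark}
Propositions \ref{span} and \ref{free} serve only to define \"Unver's regularization. Let $\rho$ be \emph{any} $\Q_p$-linear functional on the functions $\N\to\Q_p$ such that $\rho(f)=f(0)$ for $f\in\cF$. Let $\cP_w$ be the $\Q$-span of the products of numbers $\rho(\sigma(\ul s;\ul m))$ of total weight $w$. Then (\ref{product})--(\ref{key}) still hold, and the proof of Theorem \ref{inclusion} is unchanged.
\end{remark}

\begin{remark}\label{gamma}
Computing $h$ from the Taylor coefficients leads to the numbers $\ul\gamma(\ul s;\ul m):=\tilde\gamma(\ul s;\ul m)(0)$. In \cite{U4} these are adjoined to $\cP$ as generators. In \cite[Remark 2.0.9]{U3} they are identified with $-\ul\sigma(\ul s;\ul m)$ when $m_k=0$, but this identity does not hold for all the indices allowed there. Indeed, at $n=px$,
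\begin{align*}
\sigma(1,0;0,0)&=(x-1)\,\sigma_p(1)-(x-1)/p,\\
\sigma(1,0,1;0,0,0)&=(x/p)\,\sigma_p(1)-\sigma_p(1,1)-2(x-1)/p^2,
\end{align*}
so $\ul\gamma(1,0,1;0,0,0)=-1/p^2$, whereas $\ul\sigma(1,0,1;0,0,0)=2/p^2$. The proof above needs no comparison of the two families.
\end{remark}

\begin{remark}
Theorem \ref{inclusion} also places in $\cP$ the $p$-adic multiple zeta values that Furusho defines by Coleman integration, since their $\Q$-span is again $\cZ$. See \cite[Theorem 2.8]{F} and \cite[Remark 3.0.28]{U3}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{DG} P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem{F} H. Furusho, \emph{$p$-adic multiple zeta values II. Tannakian interpretations}, Amer. J. Math. \textbf{129} (2007), 1105--1144.

\bibitem{FJ} H. Furusho and D. Jarossay, \emph{$p$-adic multiple zeta values and binomial multiple harmonic sums}, arXiv:2511.23255.

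\bibitem{J1} D. Jarossay, \emph{A bound on the norm of overconvergent $p$-adic multiple polylogarithms}, arXiv:1503.08756.

\bibitem{J2} D. Jarossay, \emph{Pro-unipotent harmonic actions and a computation of $p$-adic cyclotomic multiple zeta values}, arXiv:1501.04893.

\bibitem{U1} S. \"Unver, \emph{$p$-adic multi-zeta values}, J. Number Theory \textbf{108} (2004), 111--156.

\bibitem{U2} S. \"Unver, \emph{Cyclotomic $p$-adic multi-zeta values in depth two}, arXiv:1302.6406.

\bibitem{U3} S. \"Unver, \emph{A note on the algebra of $p$-adic multi-zeta values}, arXiv:1410.8648. All references are to the arXiv version.

\bibitem{U4} S. \"Unver, \emph{Cyclotomic $p$-adic multi-zeta values}, J. Pure Appl. Algebra \textbf{223} (2019); arXiv:1701.05729. All references are to the arXiv version.

\end{thebibliography}

\end{document}
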